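\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\pp{{\mathfrak p}}
\def\so{\mathfrak{so}}
\def\St{{\rm St}}

\begin{document}

\title{On Totally Geodesic Cycles in\\ Arithmetic Hyperbolic Manifolds}
\author{Claude}
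\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergeron, Millson and M{\oe}glin showed that totally geodesic cycles span
the rational homology of a closed congruence hyperbolic $n$-manifold of
simplest type in each codimension $j<n/3$. We prove that this bound is
sharp: the statement fails whenever $n\geq 5$ and $n/3\leq j<n/2$, in every
commensurability class. The missing classes come from adjoint lifts of
Hilbert modular forms.
\end{abstract}

\section{Introduction}

A {\em geodesic cycle} in a closed oriented hyperbolic manifold $M^n$ is a
totally geodesic immersion of a closed oriented manifold into $M$. Let
$$H_k^{\rm geo}(M)\subset H_k(M,\QQ)$$
be the span of the $k$-dimensional geodesic cycles. There is a classical
family of manifolds in which such cycles are abundant. Let $F\neq\QQ$ be a
totally real number field, and call a quadratic space $V$ over $F$
{\em admissible} if it has signature $(n,1)$ at one real place $v_0$ and is
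positive definite at the others. Set $G=\SO(V)$, and let $G(F)^+$ consist
of the rational points in the identity component of $G(F_{v_0})$. For each
sufficiently small compact open subgroup $K$ of the finite adelic points of
$G$, the quotient
$$M_K=(G(F)^+\cap K)\backslash\HH^n$$
is a closed oriented manifold. We call the $M_K$ the {\em congruence
manifolds of $V$}. Our main result says that a part of their homology
cannot be reached by geodesic cycles.

\begin{main}\label{big}
Let $n\geq5$, let $V$ be any admissible quadratic space of dimension
$n+1$, and let $j$ be an integer with
$$\frac n3\leq j<\frac n2 .$$
Then, for every $b>0$, there is a congruence manifold $M$ of $V$ such that
$H^{\rm geo}_{n-j}(M)$ has codimension at least $b$ in $H_{n-j}(M,\QQ)$.
Every finite cover of $M$, congruence or not, has the same property.
\end{main}

Geodesic cycles were first used to produce homology in these manifolds by
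Millson \cite{mil} and Millson--Raghunathan \cite{mra}, and were related to
theta series by Kudla and Millson \cite{km}. Much later, Bergeron, Millson
and M{\oe}glin \cite{bmm} proved a real analog of the Hodge conjecture:
every congruence manifold $M$ of $V$ satisfies
\begin{equation}\label{hodge}
H^{\rm geo}_{n-j}(M)=H_{n-j}(M,\QQ)
\end{equation}
provided that $j<n/3$. They also observed that (\ref{hodge}) can fail when
$(n,j)=(3,1)$. To our knowledge, the range between $n/3$ and the middle
dimension has otherwise remained undecided. Their theorem and ours together
settle the question in all codimensions below the middle.

\begin{cor}\label{iff}
Let $V$ be admissible of dimension $n+1\geq5$, and let $0<j<n/2$. Then
{\rm(\ref{hodge})} holds for all congruence manifolds of $V$ if and only if
$3j<n$.
\end{cor}

When $n$ is even, every closed arithmetic hyperbolic $n$-manifold is
commensurable with some $M_K$. In even dimensions, Theorem \ref{big}
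therefore applies to a finite cover of every such manifold.

The same threshold can also be seen in the cup product.

\begin{cor}\label{ring}
Let $V$ be admissible of dimension $n+1\geq 6$, and set
$j=\lceil n/3\rceil$. Then some congruence manifold of $V$ carries a
rational cohomology class of degree $j$ which does not become a sum of
products of classes of lower degree on any congruence cover.
\end{cor}

Like the theorem of \cite{bmm}, our results rest on Arthur's endoscopic
classification \cite{art}, and so inherit whatever hypotheses that work
requires. See \cite{agikms} for an account of these, and in particular of
the r\^ole of the twisted weighted fundamental lemma.

\section{Strategy}

Throughout the article, we set
$$d=n-2j>0 .$$
We are looking for a harmonic $j$-form $\omega\neq0$ such that
$\star\omega$ integrates to zero on every geodesic cycle of codimension
$j$. Harmonic forms come from automorphic representations $\pi$ of $G$, and
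each $\pi$ has an Arthur parameter, which is a formal sum of terms
$\tau[e]$. Here $\tau$ is a cuspidal representation of some $\GL_k$, and
$e$ is the dimension of a representation of ${\rm SL}_2$. Cohomology in
degree $j$ is produced by a term $\tau[d]$ with $k$ odd.

If $3j<n$, there is only room for such a term when $k=1$. This count is at
the heart of \cite{bmm}, where the resulting character is used to show that
$\pi$ is a theta lift. In \S\S\ref{cycles}--\ref{theta} we run that
reasoning backwards, using the familiar relation between orthogonal periods
and theta lifts \cite{gjs,ral}, and show that a non-zero integral over a
geodesic cycle forces the parameter to contain a character.

Once $3j\geq n$, however, there is room for $k=3$. In \S\ref{param} we
write down a parameter containing $\tau[d]$, where $\tau$ is the adjoint
lift of a Hilbert modular form. Parameters of this shape are well known for
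definite groups; see e.g.\ \cite{cr}. We must show that ours actually
occurs on $G$. Ta\"{\i}bi's multiplicity formula \cite{tai} does not cover
our situation, since $G$ need not be quasi-split at the finite places, and
$\SO(n,1)$ has no discrete series for odd $n$. In \S\ref{trace} we
therefore work directly with the stable trace formula, as in \cite{bc,tai}.
We dispose of the endoscopic terms by choosing a test function at one
auxiliary prime which annihilates them all, a device in the spirit of
Labesse's stabilizing functions \cite{lab}.

\section{Geodesic Cycles}\label{cycles}

Let $\AA$ denote the adeles of $F$, and write $[H]=H(F)\backslash H(\AA)$
for an algebraic group $H$. Since $V$ is anisotropic, $[G]$ is compact. By
an automorphic representation $\pi$ of $G$ we mean the space of smooth
vectors in an irreducible subspace of $L^2([G])$.

Let $T$ be the tangent space of $\HH^n$ at a base point. We will say that
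$\pi$ {\em has degree $j$} if $\pi_v$ is trivial at each real place
$v\neq v_0$, while
$$H^j(\so(n,1),\SO(n);\pi_{v_0})\neq0 .$$
The Casimir operator then vanishes on $\pi$, and there are non-zero
$\SO(n)$-maps $\alpha:\Lambda^jT\to\pi^K$ for small $K$. By Matsushima's
formula, restricting the values of $\alpha$ to the identity component of
$G(F_{v_0})$ defines a complex-valued harmonic $j$-form on $M_K$. We say
that such forms {\em belong to $\pi$}. After translating $\alpha$ by a
suitable element of $G(\AA)$, and changing $K$, we may arrange for the form
to be non-zero.

We first check that the cycles which concern us are all defined over $F$.

\begin{lem}\label{rational}
Suppose that $n\geq4$ and $0<j<n/2$. Then any connected geodesic cycle of
codimension $j$ in $M_K$ is covered by the hyperbolic subspace of $\HH^n$
orthogonal to a totally positive $F$-subspace $U\subset V$ of dimension $j$.
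\end{lem}
\begin{proof}
The cycle is covered by the hyperbolic space of a real subspace
$Y\subset V\otimes F_{v_0}$ of signature $(n-j,1)$. Let $\mathfrak l$ be
the real Lie algebra of the Zariski closure of its fundamental group. Then
$\mathfrak l$ is defined over $F$, lies in $\so(Y)\oplus\so(Y^\perp)$, and
projects onto $\so(Y)$ by Borel's density theorem. As $\so(Y)$ is simple
and non-compact, while $\so(Y^\perp)$ is compact, it follows that
$\mathfrak l=\so(Y)\oplus\mathfrak l'$ with
$\mathfrak l'\subset\so(Y^\perp)$.

Every simple ideal $\mathfrak a$ of $\so(Y)_\CC$ satisfies
$\mathfrak aV_\CC=Y_\CC$. If $\sigma\in{\rm Aut}(\CC/F)$, then
$\sigma\mathfrak a$ is a simple ideal of $\mathfrak l_\CC$, and
$(\sigma\mathfrak a)V_\CC=\sigma Y_\CC$ has dimension
$n-j+1>\dim Y^\perp$. Hence $\sigma\mathfrak a$ cannot lie in
$\mathfrak l'_\CC$, and so lies in $\so(Y)_\CC$. Thus
$\sigma Y_\CC=Y_\CC$ for all $\sigma$, and $Y^\perp$ is defined over $F$.
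\end{proof}

Let $\nu:G(\AA)\to\AA^\times/\AA^{\times2}$ be the spinor norm. In what
follows, a {\em quadratic character} is a Hecke character $\chi$ of $F$
with $\chi^2=1$.

\begin{lem}\label{period}
With $n$ and $j$ as above, let $\omega$ be a harmonic $j$-form on $M_K$
belonging to $\pi$, and suppose that $\int_Z\star\omega\neq0$ for some
geodesic cycle $Z$ of codimension $j$. Then there are a non-degenerate
subspace $U\subset V$ of dimension $j$, a quadratic character $\chi$, and a
vector $\varphi\in\pi$ such that
\begin{equation}\label{per}
\int_{[H]}\varphi(h)\,\chi(\nu(h))\,dh\neq0,\qquad H=\SO(U^\perp).
\end{equation}
\end{lem}
\begin{proof}
We may assume that $Z$ is connected, and take $U$ from Lemma
\ref{rational}. Let $H_\infty^+$ be the identity component of
$H(F\otimes\RR)$, and set $B=H_\infty^+\cdot(K\cap H(\AA))$. The
restriction of $\star\omega$ to $Z$ is the volume form multiplied by the
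value of $\omega$ on the oriented unit normal $j$-vector. Since
$H_\infty^+$ fixes $U$ pointwise, this function lifts to the restriction to
$H_\infty^+$ of a single vector $\varphi\in\pi^K$. Passing to a finite
cover of $Z$, we conclude that $\varphi$ has non-zero integral over the
open and closed subset $H(F)\backslash H(F)B$ of $[H]$.

Strong approximation for $\Spin(U^\perp)$ shows that
$H(F)B=H(F)(\ker\nu|_{H(\AA)})B$. This is therefore a normal subgroup of
$H(\AA)$ with finite abelian quotient, and its indicator function is a
linear combination of characters of that quotient. Moreover, since
$\dim U^\perp\geq3$, any element of $F^\times$ which is everywhere locally
a spinor norm from $H$ is a spinor norm from $H(F)$ \cite[101:8]{om}. Each
of these characters thus has the form $\chi\circ\nu$, and one of them must
satisfy (\ref{per}).
\end{proof}

\section{Theta Lifts}\label{theta}

Set $N=n$ if $n$ is even, and $N=n+1$ if $n$ is odd. The dual group of $G$
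is then $\Sp_N(\CC)$ or $\SO_N(\CC)$, respectively. For odd $n$, let
$\delta$ be the quadratic character attached to the discriminant
$(-1)^{N/2}\det V$. At almost every place $v$, the standard representation
of the $L$-group turns the Satake parameter of $\pi_v$ into a semisimple
class $c(\pi_v)$ in $\GL_N(\CC)$. We say that $\pi$ {\em transfers to} an
isobaric automorphic representation $\Pi$ of $\GL_N(\AA)$ if
$c(\pi_v)=c(\Pi_v)$ for almost all $v$. By the theorem of Jacquet and
Shalika \cite{js}, this condition determines the cuspidal constituents of
$\Pi$.

Let $S_i$ denote $\Sp_{2i}(\AA)$ if $n$ is odd, and its metaplectic cover
if $n$ is even. Fix an additive character of $\AA/F$, and let
$S_i\times\Or(V)(\AA)$ act on the Schwartz space of $V(\AA)^i$ by the Weil
representation, with the orthogonal group acting linearly. We will need
three known facts.
\begin{description}
\item[(T1)] If an automorphic representation of $\Or(V)$ has a non-zero
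theta lift to $S_j$, then its first non-zero lift, to some $S_i$ with
$0\leq i\leq j$, is cuspidal \cite{ral}; see also \cite{gjs}.
\item[(T2)] Suppose that $e=n-2i>0$, and that unramified representations
$\pi_v$ and $\sigma_v$ correspond under the local theta correspondence.
Then the eigenvalues of $c(\pi_v)$ are
$$q_v^{(e-1)/2},\ q_v^{(e-3)/2},\ \ldots,\ q_v^{-(e-1)/2},$$
together with those of $c(\sigma_v)$ twisted by the local component of a
fixed quadratic character \cite{kud,ral82}. Here $q_v$ is the order of the
residue field.
\item[(T3)] Every cuspidal representation of $S_i$, genuine in the
metaplectic case, transfers to an isobaric representation of a general
linear group; see \cite[Theorem 1.5.2]{art} and \cite[Theorem 1.1]{gi}.
\end{description}

\begin{prop}\label{char}
Suppose that $\pi$ transfers to $\Pi$, and that {\rm(\ref{per})} holds for
some $\varphi\in\pi$ and some non-degenerate $U$ of dimension $j<n/2$. Then
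the character $\chi|\cdot|^{(e-1)/2}$ is a cuspidal constituent of $\Pi$
for some $e\geq d$.
\end{prop}
\begin{proof}
Set $\pi'=\pi\otimes(\chi\circ\nu)$ and
$\varphi'=\varphi\cdot(\chi\circ\nu)$, so that $\pi'$ transfers to
$\Pi\otimes\chi$. The continuous function
$$P(g)=\int_{[H]}\varphi'(hg)\,dh$$
on $H(\AA)\backslash G(\AA)$ is not identically zero. Let $x\in V^j$ be a
basis of $U$, with Gram matrix $Q$. By Witt's theorem, the $j$-tuples with
Gram matrix $Q$ form a single closed orbit of $G$, both over $F$ and over
$\AA$, and the stabilizer of $x$ is $H$.

Now let $\theta_\Phi(s,g)$ be the theta kernel attached to a Schwartz
function $\Phi$ on $V(\AA)^j$. The $Q$-th Fourier coefficient of
$$s\longmapsto\int_{[G]}\theta_\Phi(s,g)\,\varphi'(g)\,dg$$
at the identity unfolds to
$$\int_{H(\AA)\backslash G(\AA)}\Phi(g^{-1}x)\,P(g)\,dg,$$
and this is non-zero for suitable $\Phi$, because the orbit is closed.
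Expanding $\theta_\Phi(s,\cdot)$ spectrally on the compact space
$[\Or(V)]$, we obtain an irreducible automorphic representation of $\Or(V)$
which contains $\pi'$ upon restriction, and whose theta lift to $S_j$ is
non-zero.

By (T1), its first non-zero lift has an irreducible cuspidal summand
$\sigma$ on $S_i$, for some $i\leq j$. Set $e=n-2i\geq d$. Then (T2) and
(T3) show that $\pi'$ transfers to an isobaric sum which has
$|\cdot|^{(e-1)/2}$ among its constituents. (If $i=0$, then $\pi'$ is
trivial, and this is immediate.) By Jacquet--Shalika, this isobaric sum is
$\Pi\otimes\chi$.
\end{proof}

\section{Arthur Parameters}\label{param}

From now on, we assume that $n\geq5$ and $n/3\leq j<n/2$. Set
$$r=3j-n\geq0,\qquad w_i=\frac{3d-1}2+i\quad(1\leq i\leq r),$$
and observe that
\begin{equation}\label{count}
3d+2r=n,\qquad d+r=j,\qquad \frac{3d-1}{2}+r=\frac{n-1}2 .
\end{equation}
If $d=1$, then $r=j-1\geq1$ and $w_r=j$. We put $t=r$ if $d\geq2$, and
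$t=r-1$ if $d=1$.

Let $\Sigma$ be the finite set of finite places where $G$ is not
quasi-split. For $v\in\Sigma$, the anisotropic kernel of $V_v$ has
dimension $3$ if $n$ is even. If $n$ is odd, it has dimension $4$, and
$\delta_v=1$. We also fix a finite place $\pp\notin\Sigma$.

We identify local representations of general linear groups with their
Langlands parameters. Let $D_w$ be the two-dimensional representation of
the real Weil group induced from $(z/\bar z)^w$, and let $\St_3$ be the
parameter of the Steinberg representation of $\GL_3$ at a finite place.

We will use the standard existence theorems for Hilbert cusp forms with
prescribed local behavior \cite{clo,wei}. There are such forms of any
parallel weight $k\geq2$ which, at each place of a given finite set, are
either unramified or a twist of Steinberg, as we please. If $k$ is even, we
may take the central character to be trivial, and may also prescribe a
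supercuspidal component. No condition is imposed at the remaining finite
places.

Choose a form of parallel weight $d+1$ which is a twist of Steinberg at
some place outside $\Sigma\cup\{\pp\}$. At the places of
$\Sigma\cup\{\pp\}$, require it to be unramified if $d\geq2$, and a twist
of Steinberg if $d=1$. This form is not dihedral, so its adjoint lift
$\tau$ is a {\em cuspidal} representation of $\GL_3(\AA)$ \cite{gj}. It is
of orthogonal type, has trivial central character, and satisfies
$\tau_v=D_d\oplus{\rm sgn}$ at each real place. For
$v\in\Sigma\cup\{\pp\}$, we have
\begin{equation}\label{tau}
\tau_v=\begin{cases}\alpha_v\oplus1\oplus\alpha_v^{-1}&\text{if }d\geq2,\\
\St_3&\text{if }d=1,\end{cases}
\end{equation}
where the character $\alpha_v$ is unitary by \cite{bla}. When $d=1$, we
also let $\tau'$ be the adjoint lift of a non-dihedral form of parallel
weight $j+1$ which is unramified on $\Sigma\cup\{\pp\}$.

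Next, we choose self-dual cuspidal representations $\rho_1,\ldots,\rho_t$
of $\GL_2(\AA)$, of symplectic type for even $n$ and of orthogonal type for
odd $n$, such that
\begin{itemize}
\item $\rho_{i,v}=D_{w_i}$ at each real place;
\item $\rho_{i,v}$ is the sum of a unitary character and its inverse for
$v\in\Sigma$; and
\item the $\rho_{i,\pp}$ are supercuspidal and pairwise non-isomorphic.
\end{itemize}
If $n$ is even, so is $2w_i+1$, and we take Hilbert cusp forms on $\PGL_2$
of this weight. If $n$ is odd, let $E/F$ be a totally imaginary quadratic
extension, split on $\Sigma$ and inert at $\pp$, with quadratic character
$\eta$. The norm-one torus of $E$ is compact at $\pp$ and at the real
places, and the product of these compact groups embeds in its adelic
quotient. The torus therefore has automorphic characters $\xi_i$ which
equal $z^{w_i}$ at the real places, and for which the $2t$ characters
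$\xi_{i,\pp}^{\pm1}$ are distinct. We let $\rho_i$ be the automorphic
induction of $z\mapsto\xi_i(z/\bar z)$. Its central character is $\eta$.

We now define
\begin{equation}\label{psi}
\psi=\begin{cases}
\tau[d]\boxplus\rho_1\boxplus\cdots\boxplus\rho_t&\text{if $n$ is even,}\\
\tau[d]\boxplus\rho_1\boxplus\cdots\boxplus\rho_t\boxplus\delta\eta^t
&\text{if $n$ is odd, $d\geq3$,}\\
\tau\boxplus\rho_1\boxplus\cdots\boxplus\rho_t\boxplus(\tau'\otimes\delta\eta^t)
&\text{if $d=1$.}
\end{cases}
\end{equation}
By (\ref{count}), the total dimension is $N$. The summands are distinct and
have the same type as the dual group, and for odd $n$ the determinant is
$\delta$. Thus $\psi$ is a discrete global parameter for the quasi-split
inner form $G^*$ of $G$, in the sense of \cite[\S1.4]{art}.

The associated isobaric representation $\Pi_\psi$ is obtained by replacing
$\tau[d]$ with
$$\tau|\cdot|^{(d-1)/2}\boxplus\tau|\cdot|^{(d-3)/2}\boxplus\cdots\boxplus
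\tau|\cdot|^{-(d-1)/2}.$$
In the first and third cases of (\ref{psi}), no constituent of $\Pi_\psi$
is a character. In the second case, the only such constituent is unitary,
whereas $\chi|\cdot|^{(e-1)/2}$ is not unitary for $e\geq d\geq3$. Lemma
\ref{period} and Proposition \ref{char} therefore give us:

\begin{prop}\label{invisible}
If $\pi$ has degree $j$ and transfers to $\Pi_\psi$, then
$\int_Z\star\omega=0$ for every harmonic $j$-form $\omega$ belonging to
$\pi$ and every geodesic cycle $Z$ of codimension $j$.
\end{prop}

\section{The Trace Formula}\label{trace}

It remains to show that such a $\pi$ exists. Let $L^2_\psi$ be the sum of
the irreducible subspaces of $L^2([G])$ which transfer to $\Pi_\psi$ and
have real infinitesimal character. When $n$ is odd, we follow \cite{art} in
using only test functions which are invariant at each place under an outer
involution coming from $\Or(V_v)$, and in identifying local representations
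exchanged by this involution. This affects neither the transfer of a
representation nor its degree.

For $I\subset\{1,\ldots,t\}$, let $s_I$ be the element of the centralizer
of $\psi$ which is $-1$ on the $\rho_i$ with $i\in I$, and $+1$ on all
other summands. It determines an elliptic endoscopic group $G_I$ through
which $\psi$ factors, with $G_\emptyset=G^*$. These are the only such
groups. Indeed, a factorization amounts to a partition of the summands into
two sets of even total dimension, and when $n$ is odd the two
odd-dimensional summands must lie in the same set.

At each place $v$, Arthur \cite[Theorem 2.2.1]{art} attaches to the
parameter a stable distribution on $G_I(F_v)$. Let $\Lambda_{I,v}(f_v)$ be
its value on the endoscopic transfer of a test function $f_v$ on $G(F_v)$.
We abbreviate $\Lambda_{\emptyset,v}$ to $\Lambda_v$. The stabilized trace
formula, separated according to Satake parameters
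\cite[\S\S3.2--3.3]{art}, and the stable multiplicity formula for the
quasi-split groups $G_I$ \cite[Theorem 4.1.2]{art}, together say that
\begin{equation}\label{stf}
\tr\,(f\,|\,L^2_\psi)=\sum_Ic_I\prod_v\Lambda_{I,v}(f_v),
\qquad c_\emptyset\neq0,
\end{equation}
for $f=\bigotimes f_v$, where the $c_I$ are constants. No classification of
the representations of the inner form is needed for this; compare
\cite{bc} and \cite[\S4]{tai}. Changing the normalization of transfer
factors only multiplies the $\Lambda_{I,v}$ by non-zero constants, which
will not matter here.

If $v$ is finite and $v\notin\Sigma$, then $\Lambda_v$ is non-zero, since
it is defined by the twisted character of an irreducible representation of
$\GL_N(F_v)$. For almost all $v$, it takes the value $1$ on the unit of the
spherical Hecke algebra. We now examine the real places, the places of
$\Sigma$, and $\pp$ in turn.

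\begin{lem}\label{real}
If $v\neq v_0$ is real, $\Lambda_v$ is a non-zero multiple of the character
of the trivial representation. The distribution $\Lambda_{v_0}$ is a
non-zero multiple of the character of an irreducible unitary representation
$A$ with $H^j(\so(n,1),\SO(n);A)\neq0$.
\end{lem}
\begin{proof}
At any real place, we have
$$\psi_v=D_{w_r}\oplus\cdots\oplus D_{w_1}\oplus D_d[d]\oplus{\rm sgn}[d],$$
with one further character of order at most two when $n$ is odd. The
exponents of the last two displayed terms run from $-(3d-1)/2$ to
$(3d-1)/2$ in unit steps, and by (\ref{count}) the $\pm w_i$ continue this
list out to $\pm(n-1)/2$. Thus $\psi_v$ has the infinitesimal character of
the trivial representation, and is an Adams--Johnson parameter.

For such parameters, the transfer of Arthur's stable distribution to a real
special orthogonal group is the signed sum of the characters in the
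Adams--Johnson packet \cite{aj}. This is proved in \cite{amr} for
quasi-split groups; see \cite[\S3.2]{tai} for inner forms with discrete
series, and \cite{mr} for general $\SO(p,q)$. The case $d=1$ is tempered,
and goes back to \cite{she}. In our situation, the packet consists of one
cohomologically induced module $A_{\mathfrak q}(\lambda)$ for each
conjugacy class of $\theta$-stable parabolic subalgebras
$\mathfrak q=\mathfrak l\oplus\mathfrak u$ which stabilize an isotropic
flag with successive quotients of dimensions $1,\ldots,1,d$, where $1$
occurs $r$ times. Here $\theta$ is a Cartan involution, and $\lambda$ is a
character of the real Levi subgroup which is trivial on its identity
component.

The largest subspace $X$ of the flag has dimension $r+d=j$. Write
$V_v=V^+\oplus V^-$ for the splitting into definite subspaces determined by
$\theta$. As $X$ is isotropic and $\theta$-stable, and $\dim V^-\leq1$, we
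must have $X\subset V^+_\CC$. Since $2j<\dim V^+$, all such flags are
conjugate under $\SO(V^+)$. Hence the packet has exactly one member. At a
definite place, this is the trivial representation. At $v_0$, its Levi
subgroup is
$$\Un(1)^r\times\Un(d)\times\SO(d,1),$$
and the non-compact part of $\mathfrak u$ is $X\otimes V^-$, which has
dimension $j$. By Vogan--Zuckerman \cite{vz}, the module therefore has
non-zero cohomology in degree $j$.
\end{proof}

\begin{lem}\label{bad}
If $v\in\Sigma$, then $\Lambda_v\neq0$.
\end{lem}
\begin{proof}
When $n$ is odd, both $\delta_v$ and $\eta_v$ are trivial. By (\ref{tau})
and our other choices, we can therefore write
$\psi_v=\psi_+\oplus\psi_0\oplus\psi_+^\vee$, where $\psi_+$ is the
parameter of a unitary character $\mu$ of a product of general linear
groups, and where $\psi_0$ is
$$1[d],\qquad 1[d]\oplus1,\qquad\text{or}\qquad\St_3\oplus1$$
in the three cases of (\ref{psi}). In the first two cases, $\psi_0$ is the
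parameter of the trivial representation of the split group $\SO_{d+1}$. In
the third, it is the parameter of the Steinberg representation of the split
group $\SO_4$. Arthur's stable distribution on $G^*(F_v)$ is parabolically
induced from the product of $\mu$ with the character of this
representation.

In each case, the size of this orthogonal factor is at least the dimension
of the anisotropic kernel of $V_v$, and has the same parity. Thus $V_v$ is
the sum of hyperbolic planes and a subspace $V_0$ of that size, and the
Levi subgroup in question transfers to $G(F_v)$. Up to sign, the trivial
character transfers to the trivial character of $\SO(V_0)$. So does the
Steinberg character in the third case, since it is constant on the elliptic
set and $\SO(V_0)$ is then compact. Transfer between inner forms commutes
with parabolic induction, so $\Lambda_v$ is a non-zero multiple of the
character of the representation of $G(F_v)$ induced from $\mu\otimes1$.
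This does not vanish on the indicator function of a sufficiently small
compact open subgroup.
\end{proof}

\begin{lem}\label{aux}
There is a test function $f_\pp$ such that $\Lambda_\pp(f_\pp)\neq0$, while
$\Lambda_{I,\pp}(f_\pp)=0$ for all $I\neq\emptyset$.
\end{lem}
\begin{proof}
Let $\mathcal S$ be the component group of the centralizer of $\psi_\pp$,
taken modulo the center $\{\pm1\}$ of the dual group. Since $G$ is
quasi-split at $\pp$, the character relations \cite[Theorem 2.2.1]{art} say
that $\Lambda_{I,\pp}(f_\pp)$ is a non-zero multiple of
$$\sum_\sigma\langle s_\psi s_I,\sigma\rangle\tr\sigma(f_\pp).$$
Here $\sigma$ runs over the local packet, $\langle\cdot,\sigma\rangle$ is a
sign character of $\mathcal S$, and $s_\psi$ is the image of
$-1\in{\rm SL}_2$.

If $d=1$, the parameter $\psi_\pp$ is tempered. If $d\geq2$, it is bounded
on the Weil group and trivial on the Deligne ${\rm SL}_2$, so its packet is
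the Aubert dual of a tempered packet. In both cases, the members of the
packet are distinct, and $\sigma\mapsto\langle\cdot,\sigma\rangle$ is a
bijection onto the characters of $\mathcal S$; see
\cite[Theorem 1.5.1 and \S7.1]{art} and \cite{agikms,lls}. By linear
independence of characters, we may choose $f_\pp$ so that
$\tr\sigma(f_\pp)=\langle s_\psi,\sigma\rangle$ for each $\sigma$. The sum
above then equals $|\mathcal S|$ if $s_I$ is trivial in $\mathcal S$, and
vanishes otherwise.

It thus suffices to show that $s_I\neq1$ in $\mathcal S$ when
$I\neq\emptyset$. Each self-dual irreducible summand of $\psi_\pp$ of the
same type as the dual group has an orthogonal multiplicity space, and the
determinant on this space is a locally constant function on the
centralizer. If $i\in I$, then $s_I$ has determinant $-1$ on the
one-dimensional multiplicity space of $\rho_{i,\pp}$. On the other hand,
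(\ref{tau}) shows that the summand $1[d]$, or $\St_3$ when $d=1$, has odd
multiplicity, and $-s_I$ has determinant $-1$ on its multiplicity space.
Hence neither $s_I$ nor $-s_I$ lies in the identity component.
\end{proof}

\begin{prop}\label{exists}
There is an automorphic representation $\pi$ of $G$ which has degree $j$
and transfers to $\Pi_\psi$.
\end{prop}
\begin{proof}
Take $f_v=1$ at the definite real places, and choose $f_\pp$ as in Lemma
\ref{aux}. At the other finite places, choose $f_v$ with
$\Lambda_v(f_v)\neq0$, equal to the spherical unit for almost all $v$; on
$\Sigma$, this is possible by Lemma \ref{bad}. Only the term $I=\emptyset$
now survives in (\ref{stf}). By Lemma \ref{real}, there is therefore a
constant $C\neq0$ such that
$$\sum_{\pi\subset L^2_\psi}
\Big(\prod_{v\neq v_0}\tr\pi_v(f_v)\Big)\tr\pi_{v_0}(f_{v_0})
=C\tr A(f_{v_0})$$
for all $f_{v_0}$, where the sum is taken with multiplicity. The sum
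converges absolutely, because $[G]$ is compact. By linear independence of
the characters of unitary representations, some $\pi$ with
$\pi_{v_0}\cong A$ has a non-zero coefficient. Since $f_v$ is constant at
each definite real place, this $\pi$ is trivial there, and so has degree
$j$.
\end{proof}

\section{The Proof of Theorem \ref{big}}

Consider the harmonic $j$-forms $\omega$ on $\HH^n$ which descend to some
congruence manifold of $V$, and for which $\star\omega$ integrates to zero
on all of its geodesic cycles of codimension $j$. This last condition is
unaffected by passing to a finite cover, since geodesic cycles project to
geodesic cycles, and have finite covers which lift. These forms therefore
make up a vector space $\mathcal E$, and $\mathcal E$ is invariant under
$G(F)^+$. Propositions \ref{invisible} and \ref{exists} show that
$\mathcal E\neq0$.

In fact, $\mathcal E$ is infinite-dimensional. Otherwise, since $G(F)^+$ is
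dense in $\SO(n,1)^0$, it would be a finite-dimensional representation of
this non-compact simple group preserving the supremum norm. The action
would then be trivial. But $\HH^n$ has no non-zero invariant $j$-form when
$0<j<n$.

Given $b$, we may therefore choose $b$ independent elements of
$\mathcal E$, and a congruence manifold $M$ to which they all descend.
Their Hodge stars are harmonic, and so represent $b$ independent classes in
$H^{n-j}(M,\CC)$, each of which annihilates $H^{\rm geo}_{n-j}(M)$. Their
pull-backs to any finite cover have the same properties. This proves
Theorem \ref{big}. Corollary \ref{iff} follows on combining it with
\cite{bmm}; when $n=4$, the only case is $j=1$, which is covered by that
paper.

For Corollary \ref{ring}, note that $j=\lceil n/3\rceil<n/2$ when $n\geq5$.
By \cite{bmm}, every class of degree less than $j$ on a congruence manifold
is Poincar\'e dual to a combination of geodesic cycles. Two geodesic cycles
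meet cleanly, along a totally geodesic submanifold. A component of excess
dimension contributes to the product through the Euler class of its excess
bundle. That bundle is a parallel sub-bundle of a flat orthogonal normal
bundle, so its rational Euler class vanishes. Hence every sum of products
of classes of lower degree is dual to an element of $H^{\rm geo}_{n-j}$.
Now take $M$ as in Theorem \ref{big}, and a class in $H^j(M,\QQ)$ whose
dual does not lie in $H^{\rm geo}_{n-j}(M)$. If it became a sum of products
on a congruence cover, pushing the resulting geodesic cycles down to $M$
would give a contradiction.

\section{Concluding Remarks}

Our argument says nothing about the middle codimension $j=n/2$. There
$d=0$, the string of eigenvalues in (T2) may be empty, and Proposition
\ref{char} has no counterpart. Nor have we considered cycles of dimension
less than $n/2$, for which Lemma \ref{rational} is not available.

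The classes found here arise from a trace formula, and we have no geometric
description of cycles on which they are non-zero. The first case on the
boundary $3j=n$ which our theorem covers is that of $4$-dimensional
homology in a hyperbolic $6$-manifold. The parameter is then simply
$\tau[2]$, where $\tau$ comes from a Hilbert modular form of weight three.
It would be very interesting to construct the corresponding cycles directly
from that form.

\end{document}
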